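# Threshold for Pacemaker Nucleation in Randomly Forced Reaction-Diffusion Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The loss of phase locking in two-dimensional reaction-diffusion systems with a quenched random forcing amplitude is analyzed near the locking threshold. Let the mean forcing exceed its critical value by $\delta$, and let the disorder have variance $\sigma^2$ and grain size $s$. Regions that cannot stay locked are shown to occur with density $\exp[-(1+o(1))\,\kappa\,\delta^{3/2}/\sigma^2s^2]$, and $\kappa$ is found in closed form. A system of side $L$ therefore has a sharp threshold, displaced from the mean-field value by an explicit multiple of $[s^2\ln(Ls^{1/3})]^{2/3}$. The result is proved for the full equations and for all times, without a comparison principle or gradient structure. It is evaluated for the 3:1 forced complex Ginzburg-Landau equation. For the forced phase equation the same threshold is shown to separate locking from sustained rotation of the whole medium.

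**An oscillatory medium locks to a periodic signal that is strong enough. If the strength varies randomly in space, a rare weakly forced patch may escape and act as a pacemaker, even though the average forcing is sufficient. Earlier descriptions of this effect used a patch size fitted to simulations. Here the size, shape and probability of the critical patch are obtained from the equations of motion. The probability has an Arrhenius form, in which the barrier is that of a single oscillator and the disorder plays the role of temperature.**

## I. INTRODUCTION

Resonant forcing of an oscillatory medium produces a finite set of phase locked states. Patterns built from them were studied theoretically by Coullet and Emilsson [1] and observed in the light-sensitive Belousov-Zhabotinsky reaction by Petrov *et al.* [2].

Hemming and Kapral [3] simulated the 3:1 forced complex Ginzburg-Landau (CGL) equation with a dichotomous random forcing amplitude. They found that target patterns nucleate spontaneously, with a probability that rises steeply with the density of weakly forced sites and grows with system size. In their model a block is a pacemaker if its average forcing lies below some value $\gamma^*$. Both $\gamma^*$ and the block size were fitted. A later paper treated fronts in inhomogeneously forced media [4]. Xu *et al.* [5] applied a similar coarse-graining criterion to excitable tissue and obtained a logarithmic size dependence, again with a numerically calibrated averaging length.

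A related static problem arises in disordered superconductors. Larkin and Ovchinnikov [6] estimated the probability that a Gaussian random field destroys a solution of a scalar equation near a fold, and found an exponent proportional to $\delta^{(8-d)/4}$ in $d$ dimensions. Skvortsov and Feigel'man [7] showed that the radial saddle point solves a second-order equation in $d-2$ dimensions, and computed its action numerically for $d=2$. These are saddle-point calculations. They do not establish that the radial fluctuation is the most probable one, and they do not address dynamics. Rare regions near spinodals were also studied by Nandi *et al.* [8].

We prove matching upper and lower bounds on the nucleation exponent for multicomponent systems with dichotomous, multiplicative disorder. No parameter is fitted. The power $3/2$ and the radial profile agree with Refs. [6,7]. The additions here are a sharp inequality that gives the constant in closed form and proves optimality over all shapes, and a proof that this constant governs the full time-dependent system. The result is asymptotic in the distance to threshold and the grain size; its limitations are collected in Sec. VI.

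## II. RANDOMLY FORCED SYSTEMS NEAR THE LOCKING THRESHOLD

Consider a real vector field $\mathbf c$ on a periodic $L\times L$ square, obeying

$$\partial_t\mathbf c=\mathbf R(\mathbf c)+\gamma(\mathbf r)\,\mathbf g(\mathbf c)+\mathbf M\nabla^2\mathbf c. \tag{1}$$

The functions $\mathbf R,\mathbf g$ are smooth, and the eigenvalues of $\mathbf M$ have positive real part. As in Ref. [3], $\gamma$ is constant on cells of side $s$. Independently in each cell it equals $\gamma_1$ with probability $p$ and $\gamma_2$ with probability $q=1-p$.

We fix $\gamma_1<\gamma_c<\gamma_2$ and vary $p$, writing

$$\bar\gamma=p\gamma_1+q\gamma_2=\gamma_c+\delta,\qquad \sigma^2=pq(\gamma_2-\gamma_1)^2,$$

with $\delta>0$. As $\delta\to0$, $\sigma^2\to\sigma_c^2=(\gamma_2-\gamma_c)(\gamma_c-\gamma_1)$. Two assumptions are made about the uniform system at $\gamma_c$.

**(F) Locking ends in a fold.** The function $\mathbf f=\mathbf R+\gamma_c\mathbf g$ vanishes at a point $\mathbf c_*$. Its Jacobian $\mathbf J$ there has a simple zero eigenvalue, and all other eigenvalues have negative real part. The right and left null vectors, with $\mathbf l\cdot\mathbf e=1$, satisfy
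$$a=\tfrac12\,\mathbf l\cdot\mathbf f''(\mathbf e,\mathbf e)>0,\qquad b=-\mathbf l\cdot\mathbf g(\mathbf c_*)>0 .$$

**(S) No spatial instability intervenes.** We have $D=\mathbf l\cdot\mathbf M\mathbf e>0$, and the eigenvalues of $\mathbf J-k^2\mathbf M$ have negative real part for all $k\neq0$.

The mean-field system, with $\gamma\equiv\bar\gamma$, then has a stable locked state $\mathbf c_0=\mathbf c_*-(b\delta/a)^{1/2}\mathbf e+O(\delta)$. Define

$$\tau=(ab\delta)^{-1/2},\qquad \ell=(D\tau)^{1/2},\qquad \mathcal N=(L/\ell)^2,$$

$$\Lambda=\frac{\kappa\,\delta^{3/2}}{\sigma^2s^2},\qquad \kappa=\frac{16\pi D}{3\sqrt{ab}}. \tag{2}$$

**Theorem 1.** *Assume (F) and (S), and fix $0<\eta<1$. There are positive constants $C,C_0,\rho$, independent of $\delta,s,L$, such that the following holds whenever $\delta<1/C$, $\Lambda>C$ and $L>C\ell$.*

*(a) With probability at least $1-\mathcal Ne^{-(1-\eta)\Lambda}$, the solution starting from $\mathbf c_0$ satisfies $|\mathbf c-\mathbf c_*|\le C_0\delta^{1/2}<\rho$ at all points and for all $t\ge0$.*

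*(b) With probability at least $1-\exp(-\mathcal Ne^{-(1+\eta)\Lambda})$, there is a disk of diameter at most $C\ell$, determined by $\gamma$ alone, with this property: in every time interval of length $C\tau$, every solution has $|\mathbf c-\mathbf c_*|>\rho$ somewhere in the disk.*

Thus the probability $P$ that the initially locked medium ever departs from $\mathbf c_*$ by more than $\rho$ obeys

$$1-\exp\!\big(-\mathcal Ne^{-(1+\eta)\Lambda}\big)\le P\le \mathcal Ne^{-(1-\eta)\Lambda}. \tag{3}$$

**Corollary.** *Let $Ls^{1/3}\to\infty$ and $s^2\ln(Ls^{1/3})\to0$. Put $\delta=x\,\delta_L$ with $x>0$ fixed, where*

$$\delta_L=\left[\frac{2\sigma_c^2s^2}{\kappa}\,\ln(Ls^{1/3})\right]^{2/3}. \tag{4}$$

*With probability tending to one, the event in (a) occurs if $x>1$, and the event in (b) occurs if $x<1$.*

Indeed, in this limit $\ln\mathcal N\sim2\ln(Ls^{1/3})$ and $\Lambda/\ln\mathcal N\to x^{3/2}$, so it suffices to take $\eta$ small.

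For comparison, a block model with fixed radius and $\gamma^*=\gamma_c$ gives an exponent proportional to $\delta^2/s^2$, and hence a shift proportional to $s(\ln L)^{1/2}$. It misses the growth of the critical region, $\ell\propto\delta^{-1/4}$.

## III. FORCED CGL WITH QUENCHED DISORDER

At the 3:1 resonance,

$$\partial_tA=(\mu+i\nu)A-(1+i\beta)|A|^2A+\gamma(\mathbf r)\bar A^2+(1+i\alpha)\nabla^2A. \tag{5}$$

Let $Z=|\mu+i\nu|$. Nonzero uniform fixed points satisfy $\gamma|A|=|(1+i\beta)|A|^2-(\mu+i\nu)|$. The smallest such $\gamma$, which we assume to be positive, is attained at $|A_c|=R_c$, where

$$R_c^2=\frac{Z}{\sqrt{1+\beta^2}},\qquad \gamma_c^2=2Z\sqrt{1+\beta^2}-2(\mu+\beta\nu).$$

Write $Q_+=(1+i\beta)R_c^2=Ze^{i(\vartheta+\vartheta')}$ and $Q_-=\mu+i\nu=Ze^{i(\vartheta-\vartheta')}$. With $A=A_c(1+B)$, Eq. (5) becomes

$$\partial_tB=Q_-(1+B)-Q_+(1+B)^2(1+\bar B)+\frac{\gamma}{\gamma_c}(Q_+-Q_-)(1+\bar B)^2+(1+i\alpha)\nabla^2B .$$

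Hence $\mathbf JB=(Q_--2Q_+)B+(Q_+-2Q_-)\bar B$. Define

$$\lambda=2R_c^2-\mu,\qquad \lambda'=\lambda+\alpha(2\beta R_c^2-\nu).$$

The matrix $\mathbf J-k^2\mathbf M$ has trace $-2(\lambda+k^2)$ and determinant $2\lambda'k^2+(1+\alpha^2)k^4$. The spectral conditions in (F) and (S) therefore hold exactly when $\lambda>0$ and $\lambda'>0$, and $D=\lambda'/\lambda$.

Up to a common sign, the null vectors are

$$\mathbf e=3\sin\vartheta'+i\cos\vartheta',\qquad \mathbf l\cdot B=(Z/\lambda)\,\mathrm{Im}(e^{-i\vartheta}B).$$

The quadratic terms are $-Q_+(B^2+2|B|^2)+(Q_+-Q_-)\bar B^2$. Projecting these and the forcing term, with the appropriate choice of sign, gives

$$a=\frac{9Z^2|\sin\vartheta'|}{\lambda},\qquad b=\frac{2Z^2|\sin\vartheta'|}{\lambda\gamma_c}.$$

Since $2Z|\sin\vartheta'|=\gamma_cR_c$, Theorem 1 applies with

$$\kappa=\frac{16\pi\lambda'}{9ZR_c}\sqrt{\frac{2}{\gamma_c}}. \tag{6}$$

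The symmetry $A\to e^{2\pi i/3}A$ shows that the disk in (b) serves for all three locked states.

The target patterns displayed in Ref. [3] have $\mu=\alpha=1$, $\nu=0$, $\beta=0.6$, $\gamma_1=0$ and $\gamma_2=1$. For these values $\lambda\approx0.715$, $\lambda'\approx1.744$ and $\kappa\approx19.6$. The critical density of unforced sites is then asymptotically

$$p_c\simeq 0.423-0.085\,\big[s^2\ln(Ls^{1/3})\big]^{2/3}.$$

## IV. DERIVATION OF THE NUCLEATION PROBABILITY

Rescaling $\mathbf r$, $\gamma$ and $\mathbf e$ leaves $\Lambda$ and $\mathcal N$ unchanged, so we take $a=b=D=1$. For a scale $\varepsilon$, set

$$X=\varepsilon\mathbf r,\quad T=\varepsilon^2t,\quad \mathbf c=\mathbf c_*+\varepsilon^2\mathbf U,\quad h=\frac{\bar\gamma-\gamma}{\varepsilon^4},\quad \hat\delta=\frac{\delta}{\varepsilon^4}.$$

Equation (1) becomes

$$\partial_T\mathbf U=(\mathbf M\nabla^2+\varepsilon^{-2}\mathbf J)\mathbf U+\tfrac12\mathbf f''(\mathbf U,\mathbf U)+O(\varepsilon^2|\mathbf U|^3)+(\hat\delta-h)\,\mathbf g(\mathbf c_*+\varepsilon^2\mathbf U). \tag{7}$$

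Unless stated otherwise, $\varepsilon=\delta^{1/4}=1/\ell$ and $\hat\delta=1$. Fields are extended periodically to the plane. The letters $c,C$ denote positive constants that may change from line to line, and

$$E=\frac{32\pi}{3},\qquad V(v)=v^2-\frac{v^3}{3},\qquad\text{so that } E=8\pi V(2).$$

We write $\|\cdot\|_\varsigma$ for the Hölder-Besov norm of $B^\varsigma_{\infty,\infty}(\mathbb R^2)$, and use the following standard facts [9]:

- These norms obey the usual interpolation inequality.
- $\|uv\|_{-2/3}\le C\|u\|_{-2/3}\|v\|_{3/4}$.
- $\|u(\cdot/\Gamma)\|_{-6/5}\le C\Gamma^{6/5}\|u\|_{-6/5}$ for $\Gamma\ge1$.

### A. The rescaled forcing field; local fluctuations

Fix a smooth function $\zeta$ that equals one for $|X|\le2$ and vanishes for $|X|\ge3$. Call $h$ *$K$-regular at $Y$* if $\|\zeta(\cdot-Y)h\|_{-6/5}\le K$. By a partition of unity, regularity on a grid of spacing at most one bounds $\|\varphi h\|_{-6/5}$ for any smooth cutoff $\varphi$ supported in the region covered by the grid.

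**Lemma 1.** *Let $\delta\to0$ and $\Lambda\to\infty$, with $L/\ell$ large enough for the test functions to fit in one period. Uniformly in $Y$, for fixed $K,y>0$ and $\varphi\in C_c^\infty$ with $\|\varphi\|_{L^2}=1$,*

$$\Pr\big(\langle h,\varphi(\cdot-Y)\rangle>y\big)=e^{-(y^2/E+o(1))\Lambda}, \tag{8}$$

$$\Pr(h\text{ is not }K\text{-regular at }Y)\le e^{-c_1K^2\Lambda}, \tag{9}$$

*where $c_1>0$ does not depend on $K$.*

*Proof.* The rescaled cell size $\hat s=\varepsilon s$ satisfies $\sigma^2\hat s^2\varepsilon^{-8}=E/2\Lambda$. Write $\langle h,\varphi\rangle=\sum_i h_i\varphi_i$, where $\varphi_i$ is the integral of $\varphi$ over cell $i$. The terms are independent and centered, their total variance is $(1+o(1))E/2\Lambda$, and $|\Lambda h_i\varphi_i|=O(\varepsilon^4)$. For each real $\theta$ it follows that

$$\Lambda^{-1}\ln\mathbb E\,e^{\Lambda\theta\langle h,\varphi\rangle}\to E\theta^2/4 .$$

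The Gärtner-Ellis theorem [10] gives (8).

For an arbitrary $\varphi$ supported in one period, Hoeffding's inequality gives

$$\mathbb E|\langle h,\varphi\rangle|^m\le(Cm/\Lambda)^{m/2}\|\varphi\|_{L^2}^m .$$

Apply this to the Littlewood-Paley block $\Delta_j(\zeta h)(X)$, whose kernel has $L^2$ norm $O(2^j)$, and integrate over $X$. The result is $\mathbb E\|\Delta_j(\zeta h)\|_{L^m}^m\le(C2^j\sqrt{m/\Lambda})^m$. Bernstein's inequality $\|\Delta_ju\|_{L^\infty}\le C2^{2j/m}\|\Delta_ju\|_{L^m}$ then yields, for $m\ge20$,

$$\mathbb E\|\zeta h\|_{-6/5}^m\le\big(C\sqrt{m/\Lambda}\big)^m\sum_{j\ge-1}2^{2j-jm/5}\le\big(C'\sqrt{m/\Lambda}\big)^m .$$

Markov's inequality with $m=K^2\Lambda/(eC')^2$ gives (9). ∎

### B. Slow dynamics; reduction to one field

**Lemma 2.** *Take a sequence of solutions of (7) on a cylinder $\mathcal Q=\text{disk}\times(T_1,T_2]$, with $\varepsilon\to0$ and $\hat\delta$ bounded. Suppose that $\mathbf U$ is uniformly bounded, that $|h|\le C\varepsilon^{-4}$, and that $h$ is locally bounded in $\|\cdot\|_{-6/5}$. Along a subsequence, $\hat\delta$ converges, $h$ converges in distributions, and $\mathbf U\to U\mathbf e$ uniformly on compact subsets of $\mathcal Q$. The limits satisfy*

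$$\partial_TU=\nabla^2U+U^2-\hat\delta+h. \tag{10}$$

*The same holds with $h$ replaced by $h\,\mathbb 1_{T>T_0}$, where $T_0$ may vary along the sequence.*

*Proof.* We first note that $|e^{t(\mathbf J-k^2\mathbf M)}|\le Ce^{-ck^2t}$ for all $k$ and $t\geq 0$. For small $k$ this follows by separating the eigenvalue $-Dk^2+O(k^4)$ from the stable ones. For intermediate $k$ it follows from (S) and compactness, and for large $k$ by perturbing $-k^2\mathbf M$.

The kernel $\mathcal G_T$ of the linear part of (7) therefore has $|\hat{\mathcal G}_T|\le Ce^{-ck^2T}$, uniformly in $\varepsilon$. Duhamel's formula for derivatives in $k$ gives $|\nabla_k^j\hat{\mathcal G}_T|\le CT^{j/2}e^{-ck^2T}$ for $j=1,2$. In two dimensions $\|u\|_{L^1}^2\le C\|\hat u\|_{L^2}\|\nabla_k^2\hat u\|_{L^2}$, so $\|\mathcal G_T\|_{L^1}\le C$ and $\|\nabla^2\mathcal G_T\|_{L^1}\le C/T$. Applying these bounds to each Littlewood-Paley block gives, for bounded $T$,

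$$\|\mathcal G_T*u\|_{3/4}\le CT^{-39/40}\|u\|_{-6/5}. \tag{11}$$

The singularity in $T$ is integrable.

Let $\Theta$ be a smooth cutoff that vanishes near the side and bottom of $\mathcal Q$. The function $\Theta\mathbf U$ solves the linear equation with a source consisting of $\Theta$ times the remaining terms of (7), plus

$$(\partial_T\Theta+\mathbf M\nabla^2\Theta)\mathbf U-2\mathbf M\nabla\cdot(\mathbf U\nabla\Theta).$$

Every source term is bounded in $\|\cdot\|_{-6/5}$, except possibly $\Theta h\tilde{\mathbf g}$, where $\tilde{\mathbf g}=\mathbf g(\mathbf c_*+\varepsilon^2\mathbf U)-\mathbf g(\mathbf c_*)$.

For a subcylinder $\mathcal Q'$, let $n(\mathcal Q')$ be the supremum over time of the spatial $C^{3/4}$ norm of $\mathbf U$. Since $|h\tilde{\mathbf g}|\le C\varepsilon^{-2}$, Eq. (11) first gives $n\le C\varepsilon^{-2}$ in the interior.

Interpolation gives $\|\Theta h\|_{-2/3}\le C(\varepsilon^{-4})^{4/9}$. Hence, if $\mathcal Q''$ contains the support of $\Theta$ with a margin,

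$$\|\Theta h\tilde{\mathbf g}\|_{-2/3}\le C\varepsilon^{2/9}\,[1+n(\mathcal Q'')]. \tag{12}$$

For nested cylinders we obtain $n(\mathcal Q')\le C+C\varepsilon^{2/9}n(\mathcal Q'')$. Nine iterations give $n\le C$ in the interior, and (12) then shows that $h\tilde{\mathbf g}\to0$.

Because $\mathbf l\cdot\mathbf J=0$, the time derivative of $\mathbf l\cdot\mathbf U$ is bounded when tested against any smooth spatial function. Together with the Hölder bound, this makes $\mathbf l\cdot\mathbf U$ equicontinuous.

Put $\mathbf W=\mathbf U-(\mathbf l\cdot\mathbf U)\mathbf e$. Its integral against a test function obeys $\dot{\mathbf w}=\varepsilon^{-2}\mathbf J\mathbf w+O(1)$ in the stable subspace of $\mathbf J$. It thus tends to zero, uniformly away from the initial time. The Hölder bound upgrades this to locally uniform convergence $\mathbf W\to0$. Applying $\mathbf l$ to (7) and passing to the limit gives (10). ∎

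### C. The optimal fluctuation; a sharp inequality

For $\hat\delta=1$, the deviation $u=U+1$ from the locked state obeys

$$\partial_Tu=\nabla^2u-2u+u^2+h,$$

and the barrier lies at $u=2$. The next lemma bounds the cost of reaching it, with no assumption of symmetry.

**Lemma 3.** *Let $F$ be continuous, with $0\le F(v)\le Cv$ for $v\ge0$. If $v\in H^2(\mathbb R^2)$ is positive and $-\nabla^2v+F(v)=h$, then*

$$\int h^2\,d^2X\ \ge\ 8\pi\int_0^{\max v}F(\xi)\,d\xi. \tag{13}$$

*Proof.* Let $S(\xi)$ be the area of $\{v>\xi\}$. Let $v^*$ and $h^*$ be the decreasing rearrangements of $v$ and $|h|$ on $(0,\infty)$. Put

$$f=h^*-F(v^*),\qquad \Phi(m)=\int_0^mf,\qquad w(m)=\Phi(m)/m .$$

Testing the equation with $(v-\xi)_+$, differentiating in $\xi$ and using the Hardy-Littlewood inequality gives, for almost every $\xi$,

$$-\frac{d}{d\xi}\int_{v>\xi}|\nabla v|^2=\int_{v>\xi}[h-F(v)]\le\Phi(S(\xi)).$$

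Talenti's inequality [11], a consequence of the coarea formula and the isoperimetric inequality, states that $4\pi S$ is at most $-S'$ times the left-hand side. Therefore

$$-S'(\xi)\,w(S(\xi))\ge4\pi\qquad\text{for a.e. }\xi\in(0,\max v).$$

In particular $\Phi\ge0$ on the closure of the range of $S$. On a gap in that range $v^*$ is constant, so $\Phi$ is concave there and is again nonnegative. Since $S$ is monotone and $wF(v^*)\ge0$, the substitution $m=S(\xi)$ gives

$$\int_0^\infty wF(v^*)\,dm\ge4\pi\int_0^{\max v}F. \tag{14}$$

As $f\in L^2$, integration by parts gives $\int w^2=2\int fw$. This is the classical isometry associated with Hardy's averaging operator [12]. Expanding a square now yields

$$\int (h^*)^2=\int\big[f-w+F(v^*)\big]^2+2\int wF(v^*).$$

Dropping the square and using (14) proves (13). ∎

Equality is attained by the radial profile of Ref. [7]. We prove its existence and the properties needed below.

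**Lemma 4.** *There is a smooth positive function $\psi$ on $\mathbb R^2$, with $|\nabla\psi|+|\nabla^2\psi|\le C\psi$, such that*

$$\int\psi^2=E,\qquad \int\left[\psi+\frac{(\nabla^2\psi)^2}{4\psi}\right]=E. \tag{15}$$

*Proof.* Consider

$$zv''=2v-v^2,\qquad v(0)=2,\qquad v'(0)=-c_0<0 .$$

Put $\psi=-v'$ and $\bar\psi(z)=z^{-1}\int_0^z\psi$. The problem is equivalent to

$$\psi(z)=c_0-\int_0^z(2-z'\bar\psi)\,\bar\psi\,dz' .$$

By contraction this has a unique local analytic solution, which depends continuously on $c_0$. While $v$ and $\psi$ are both positive, $\psi$ decreases and $0<v''\le2c_0$. Moreover,

$$z\psi^2-2V(v)+\tfrac83=\int_0^z\psi^2. \tag{16}$$

Let $\mathcal A$ be the set of $c_0$ for which $v$ vanishes first, and $\mathcal B$ the set for which $\psi$ vanishes first. The two cannot vanish together, by uniqueness. Both crossings are transversal, so $\mathcal A$ and $\mathcal B$ are open and disjoint.

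If $c_0$ lies in neither set, $v$ decreases for all $z$. Its limit is zero, since otherwise $v''\ge c/z$ for large $z$. Also $z\psi^2\to0$, since $\psi$ is monotone and integrable. Equation (16) then gives $\int_0^\infty\psi^2=8/3$.

For $c_0>8$, the bounds $\psi\ge c_0(1-2z)$ and $v\le2-c_0z+c_0z^2$ show that $c_0\in\mathcal A$. For $c_0\notin\mathcal B$, Eq. (16) gives $8/3\le\int\psi^2\le2c_0$, so every $c_0<4/3$ lies in $\mathcal B$. By connectedness, some $c_0$ lies in neither set.

For that value set $z=|X|^2/4$. Then $\nabla^2=\partial_zz\partial_z$ and $d^2X=4\pi\,dz$. Differentiating the equation gives $\nabla^2\psi=2(1-v)\psi$, and Harnack's inequality with the interior gradient estimate gives $|\nabla\psi|\le C\psi$. Finally,

$$\int\psi^2=4\pi\cdot\tfrac83=E,\qquad \int\left[\psi+\frac{(\nabla^2\psi)^2}{4\psi}\right]=4\pi\int_0^2\big[1+(1-v)^2\big]dv=E. \qquad ∎$$

This profile satisfies $-\nabla^2v+2v-v^2=\psi$, so $h=\psi$ saturates (13). In the normalization $F(v)=v-v^2$ of Ref. [7], the minimal action $\frac12\int h^2$ is exactly $2\pi/3$. The numerical value reported there is $2.09$.

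### D. No critical fluctuation; locking for all time

We prove part (a). Choose $y^2=(1-\eta/2)E$, then $\theta<2$ with $8\pi V(\theta)>y^2$, and $K$ with $c_1K^2\ge2$. Let $\varphi_1,\varphi_2,\dots$ be dense, in the test-function topology, among test functions of unit $L^2$ norm. Cover the rescaled torus by a periodic square grid with spacing in $[\frac12,1]$. It has at most $4\mathcal N$ points.

Call $h$ *$m$-quiet* if, at every grid point $Y$, it is $K$-regular and $\langle h,\varphi_i(\cdot-Y)\rangle\le y$ for $i\le m$.

*Claim.* There is an $m$ such that, if $\delta<1/m$ and $h$ is $m$-quiet, the solution starting from $\mathbf c_0$ satisfies

$$\max\big(|\mathbf l\cdot\mathbf U+1|,\,|\mathbf W|\big)<\theta\quad\text{everywhere and for all time.} \tag{17}$$

Suppose not, and take counterexamples with $m\to\infty$. The left side of (17) is initially $O(\varepsilon^2)$. Translate so that it first equals $\theta$ at $T=0$, within distance one of a grid point placed at the origin. The initial time is now some $T_0<0$. Extend the solution to earlier times by the constant $\mathbf c_0$, so that it solves (7) with $h\,\mathbb 1_{T>T_0}$.

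Apply Lemma 2 on an exhausting family of cylinders. The limit $u=U+1$ is defined for all $T\le0$ and obeys

$$\partial_Tu=\nabla^2u-2u+u^2+h\,\mathbb 1_{T>T_0},\qquad T_0\in[-\infty,0].$$

We have $|u|\le\theta$. Since $\mathbf W\to0$, equality holds at some point. By density of the $\varphi_i$, the limit $h$ belongs to $L^2$ and has norm at most $y$.

Let $G>0$ be the kernel of $(2-\nabla^2)^{-1}$, so that $\int G=1/2$. Duhamel's formula from $T=-\infty$ shows that $v_0=\sup_T|u|$ satisfies

$$v_0\le G*(|h|+v_0^2).$$

Iterate the monotone map $v\mapsto G*(|h|+\min(v,\theta)^2)$, starting from $v_0$. The iterates increase to a bounded positive fixed point $v\ge v_0$.

This fixed point obeys $v\le G*(|h|+\theta v)$. Since $\theta/2<1$, iterating this inequality shows that $v\in L^2$, and hence $v\in H^2$. Lemma 3, with $F(v)=2v-\min(v,\theta)^2$ and $\max v\ge\theta$, now gives $y^2\ge8\pi V(\theta)$. This contradiction proves the claim.

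With $m$ fixed, Lemma 1 bounds the probability that $h$ is not $m$-quiet by

$$4\mathcal N\big[e^{-2\Lambda}+m\,e^{-(1-\eta/2-o(1))\Lambda}\big]\le\mathcal Ne^{-(1-\eta)\Lambda}.$$

Together with (17), this proves (a). ∎

### E. A critical fluctuation; recurrent escape

We prove part (b) by the test-function method of Baras and Pierre [13] and Mitidieri and Pohozaev [14], combined with the doubling argument of Poláčik, Quittner and Souplet [15].

Let $\omega$ be the fourth power of a smooth even cutoff that equals one on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. Define

$$\psi_{\mathcal R}=\psi\,\omega(|X|/\mathcal R),\qquad \Psi=\psi_{\mathcal R}(X)\,\omega(T/\mathcal R^2),\qquad \mathcal Q_{\mathcal R}=\{|X|<\mathcal R,\ |T|<\mathcal R^2\}.$$

Let $U$ be a continuous solution of (10) on $\mathcal Q_{\mathcal R}$, with $\hat\delta=1$. Multiplying by $\Psi$, integrating by parts and completing the square in $U$ gives

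$$\iint(h-1)\Psi\le\iint\frac{(\partial_T\Psi+\nabla^2\Psi)^2}{4\Psi}.$$

After division by $\int\omega(T/\mathcal R^2)\,dT$, this reads

$$\langle h,\psi_{\mathcal R}\rangle\le E_{\mathcal R}, \tag{18}$$

where $E_{\mathcal R}$ is independent of $U$ and $h$. The derivative bounds in Lemma 4 and the fourth power in $\omega$ make all terms containing derivatives of the cutoffs $O(1/\mathcal R)$. By (15), $E_{\mathcal R}\to E$ and $\|\psi_{\mathcal R}\|_{L^2}^2\to E$ as $\mathcal R\to\infty$.

Set $y^2=(1+\eta/2)E$ and fix $\mathcal R$ with $y\|\psi_{\mathcal R}\|_{L^2}>E_{\mathcal R}$. Choose $K$ with $c_1K^2\ge3$. Call the disk $|X|<\mathcal R$ a *nucleus* if

- $\langle h,\psi_{\mathcal R}\rangle>y\|\psi_{\mathcal R}\|_{L^2}$, and
- $h$ is $K$-regular at all integer points within distance $\mathcal R+1$ of the center.

By Lemma 1, this event has probability at least

$$e^{-(1+\eta/2+o(1))\Lambda}-C\mathcal R^2e^{-3\Lambda}.$$

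It depends only on the cells inside a square of side $2\mathcal R+10$. The torus contains at least $c\mathcal N/\mathcal R^2$ disjoint squares of that size. By independence, the probability of having no nucleus is at most $\exp(-\mathcal Ne^{-(1+\eta)\Lambda})$.

It remains to show that, for small $\rho$ and $\delta$, no solution satisfies $|\mathbf c-\mathbf c_*|\le\rho$ throughout $\overline{\mathcal Q}_{\mathcal R}$ over a nucleus. Time translation then gives (b). Suppose there are counterexamples with $\rho,\delta\to0$, and put

$$d(X,T)=\min\big(\mathcal R-|X|,\ \mathcal R-|T|^{1/2}\big).$$

*Case 1: $\max d\,|\mathbf U|^{1/2}$ is bounded along a subsequence.* Then $\mathbf U$ is locally bounded in $\mathcal Q_{\mathcal R}$. Lemma 2 produces a solution of (10) that violates (18), which is impossible.

*Case 2: this maximum tends to infinity.* At a maximizing point put $\Gamma=|\mathbf U|^{1/2}$, so that $d\,\Gamma\to\infty$ and $\Gamma\to\infty$. Within parabolic distance $d/2$ of that point, $|\mathbf U|\le4\Gamma^2$.

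Recenter there and use the new scale $\varepsilon'=\Gamma\varepsilon\le\rho^{1/2}\to0$. The new field satisfies $|\mathbf U|\le4$ on cylinders of diverging size, and $|\mathbf U(0,0)|=1$. The new $\hat\delta$ equals $\Gamma^{-4}$. The new $h$ is bounded by $C\varepsilon'^{-4}$ and has local $\|\cdot\|_{-6/5}$ norm $O(\Gamma^{-4+6/5})$.

Lemma 2 therefore gives a nonzero bounded solution of $\partial_TU=\nabla^2U+U^2$ on all of space and time. Test it with $\Psi_r=\omega(|X|/r)\,\omega(T/r^2)$. In two space dimensions, $\iint(\partial_T\Psi_r+\nabla^2\Psi_r)^2/\Psi_r$ does not depend on $r$. The Cauchy-Schwarz inequality gives

$$\iint U^2\Psi_r\le C\left(\iint_{\mathcal Q_r\setminus\mathcal Q_{r/2}}U^2\Psi_r\right)^{1/2}.$$

This first shows that $U$ is square integrable over space and time. The right side then tends to zero as $r\to\infty$, so $U\equiv0$, a contradiction. The proof of Theorem 1 is complete. ∎

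## V. WEAK FORCING; SUSTAINED ROTATION OF THE PHASE

Weakly forced media are commonly described by a phase equation [1], which after rescaling reads

$$\partial_t\phi=\nabla^2\phi+\chi|\nabla\phi|^2+\Omega-\gamma(\mathbf r)\sin\phi,\qquad\Omega>0. \tag{19}$$

We consider periodic real-valued $\phi$. The variable $v=(e^{\chi(\phi-\pi/2)}-1)/\chi$, or $v=\phi-\pi/2$ if $\chi=0$, brings (19) to the form (1), with $\gamma_c=\Omega$, $a=\Omega/2$ and $b=D=1$. Hence $\kappa=(16\pi/3)\sqrt{2/\Omega}$. For this equation the escape can be followed to completion.

**Theorem 2.** *In the limit described in the Corollary, the following holds with probability tending to one. If $x>1$, every solution of (19) is bounded. If $x<1$, every solution satisfies*
$$\liminf_{t\to\infty}\ t^{-1}\min_{\mathbf r}\phi(\mathbf r,t)>0 .$$

*Proof.* For $x>1$, part (a) supplies one bounded solution. Any other solution lies between two of its translates by multiples of $2\pi$, by the comparison principle.

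For $x<1$, the event in (b) occurs with probability tending to one. By (9), for a sufficiently large $K$, so does $K$-regularity at all grid points. We show that on these events there is no stationary solution when $\delta$ is small.

Suppose stationary solutions exist along a sequence with $\delta\to0$. Normalize them so that $\min\phi\in[-\pi/2,3\pi/2)$, and recenter at any sequence of points where $\phi$ stays bounded. In the original length units, $\gamma-\bar\gamma$ has local $\|\cdot\|_{-6/5}$ norm $O(\varepsilon^{4-6/5})$. Thus $\gamma\to\Omega$ weakly.

Apply Harnack's inequality to $e^{\chi\phi}$, or to $\phi-\min\phi$ if $\chi=0$. With elliptic regularity, this gives a locally uniform limit that is bounded below and is a stationary solution of (19) with $\gamma\equiv\Omega$. For this limit $v$ is superharmonic and bounded below on the plane, and hence constant. The limit therefore equals $\pi/2$ modulo $2\pi$.

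It follows that $\min\phi\to\pi/2$, and that $\phi$ eventually omits any fixed value slightly above $\pi/2$. By connectedness of the torus, $\phi\to\pi/2$ uniformly. This contradicts (b).

Now start from $\phi\equiv0$, which is a strict subsolution. The solution increases with time. If it were bounded it would converge to a stationary solution, so its maximum diverges.

Its spatial oscillation stays bounded. For $\chi\ne0$, $e^{\chi\phi}$ solves a linear heat equation with bounded potential on the torus, and comparison with the heat flow over unit time bounds the ratio of its extremes. For $\chi=0$, $\phi$ solves the heat equation with a bounded source.

Hence $\phi\ge2\pi$ everywhere at some time $t_1$, and comparison gives $\phi\ge2\pi j$ at time $jt_1$. Every other solution lies above a translate of this one. ∎

## VI. DISCUSSION

The fitted block model of pacemaker formation is replaced, near threshold, by the bounds (3) and the critical shift (4). The critical region has size $\ell\propto\delta^{-1/4}$, and the least costly forcing deficit that destroys locking is $\delta\,\psi(\mathbf r/\ell)$. The exponent can be written as

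$$\Lambda=\frac{4\pi D\,\Delta V}{b^2\sigma^2s^2},\qquad \Delta V=\frac43\frac{(b\delta)^{3/2}}{a^{1/2}},$$

where $\Delta V$ is the barrier of a single oscillator in the fold normal form. The planar quenched problem thus has the exponent of a zero-dimensional thermal one. This is the pattern of Parisi-Sourlas dimensional reduction [16], and here it follows from inequality (13).

The results have three limitations.

1. They are asymptotic in small $\delta$ and small grain size, and they determine the exponent but not the prefactor. The simulations of Ref. [3] lie outside this regime, and no quantitative comparison with them is claimed.
2. Condition (S) is essential. It holds for the parameters with $\beta=0.6$ in Ref. [3]. It fails for the set with $\beta=-0.6$ and $\alpha=1$, which was used for the fitted curves, because $\lambda'\approx-0.314$. For that set the uniform locked state is already unstable at finite wave number just above $\gamma_c$.
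3. For the full CGL equation we have proved that a fixed disk can never remain near any locked state. We have not proved that each escape completes a phase slip and emits a ring. Repeated slips throughout the medium are established only for Eq. (19).

The predictions can be examined in a light-sensitive reaction illuminated through a projected random mask. The constants $\gamma_c$, $ab$ and $D$ are accessible under uniform illumination, from the locking threshold and the relaxation of long-wavelength perturbations. Varying the pixel size of the mask would then test Eq. (4) with no adjustable parameter.

## References

1. P. Coullet and K. Emilsson, Physica D **61**, 119 (1992).
2. V. Petrov, Q. Ouyang, and H. L. Swinney, Nature **388**, 655 (1997).
3. C. J. Hemming and R. Kapral, Chaos **10**, 720 (2000); arXiv:nlin/0008035.
4. C. Hemming and R. Kapral, Physica A **306**, 199 (2002).
5. J. Xu, R. Singh, N. Garnier, S. Sinha, and A. Pumir, arXiv:1212.3466.
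6. A. I. Larkin and Yu. N. Ovchinnikov, Zh. Eksp. Teor. Fiz. **61**, 2147 (1971).
7. M. A. Skvortsov and M. V. Feigel'man, arXiv:1305.6300, Sec. III D.
8. S. K. Nandi, G. Biroli, and G. Tarjus, Phys. Rev. Lett. **116**, 145701 (2016).
9. H. Bahouri, J.-Y. Chemin, and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011), Chap. 2.
10. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.
11. G. Talenti, Ann. Scuola Norm. Sup. Pisa (4) **3**, 697 (1976).
12. A. Brown, P. R. Halmos, and A. L. Shields, Acta Sci. Math. (Szeged) **26**, 125 (1965).
13. P. Baras and M. Pierre, Ann. Inst. H. Poincaré Anal. Non Linéaire **2**, 185 (1985).
14. E. Mitidieri and S. I. Pohozaev, Proc. Steklov Inst. Math. **234**, 1 (2001).
15. P. Poláčik, P. Quittner, and P. Souplet, Duke Math. J. **139**, 555 (2007).
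16. G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).
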